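\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
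\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reshetnyak's theorem for a general modulus]{The single-point Reshetnyak theorem\\ for a general modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous moduli $\omega$ for which the inequality $\abs{Df}^n \le K J_f + \Sigma\, \omega(\abs{f-y_0})^n$ forces a non-constant map $f \in W^{1,n}_\loc(\Omega,\R^n)$ to be discrete, sense-preserving and open at the value $y_0$. For $\omega(t)=t$, this conclusion is a theorem of Kangasniemi and Onninen, extended to unbounded $K$ by Kangasniemi, Onninen and Zhu. In the whole range of exponents of these results, we show that it holds if and only if $\omega$ satisfies a stable form of Osgood's condition, which depends on the dimension. For concave $\omega$ the criterion is Osgood's condition $\int_0 \dd t/\omega(t)=\infty$ itself. If moreover $K$ is constant, it suffices that $\Sigma^{1/n}$ lies in the Lorentz space $L^{n,1}_\loc$, and no larger rearrangement-invariant space will do.
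\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$, $n \ge 2$, be a domain. For $K \ge 1$, the \emph{$K$-quasiregular maps} on $\Omega$ are the solutions $f \in W^{1,n}_\loc(\Omega,\R^n)$ of the inequality $\abs{Df}^n \le K J_f$, where $\abs{Df}$ is the operator norm and $J_f = \det Df$. By Reshetnyak's theorem, such a map is continuous, and it is discrete, open and sense-preserving unless it is constant; see \cite{Reshetnyak, Rickman}.

Kangasniemi and Onninen \cite{KO-single} discovered that the part of this theorem which concerns a single value $y_0 \in \R^n$ survives under the weaker inequality
\begin{equation}\label{eq:linear}
	\abs{Df}^n \le K J_f + \Sigma \abs{f-y_0}^n \qquad \text{a.e.\ in } \Omega,
\end{equation}
which goes back to Astala, Iwaniec and Martin \cite[Section 8.5]{AIM}. We give their conclusion a name.

\begin{defn}
A map $f \in W^{1,n}_\loc(\Omega,\R^n)$ has the \emph{Reshetnyak property at $y_0$} if it has a continuous representative, and this representative is either identically $y_0$ or satisfies the following:
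\begin{itemize}
	\item the set $f^{-1}\{y_0\}$ is discrete in $\Omega$;
	\item the local index $i(x_0,f)$ is positive whenever $f(x_0)=y_0$;
	\item $y_0 \in \intr f(V)$ whenever $V$ is an open set that meets $f^{-1}\{y_0\}$.
\end{itemize}
\end{defn}

By \cite[Theorem 1.2]{KO-single}, solutions of \eqref{eq:linear} have this property if $K$ is constant and $\Sigma \in L^{1+\eps}_\loc(\Omega)$. The strongest Euclidean version known to us is due to Kangasniemi, Onninen and Zhu \cite[Theorem 1.2]{KOZ}. They allow measurable $K \colon \Omega \to [1,\infty)$ and $\Sigma \colon \Omega \to [0,\infty)$ with
\begin{equation}\label{eq:A}
	K \in L^p_\loc(\Omega), \quad \frac{\Sigma}{K} \in L^q_\loc(\Omega), \qquad p > n-1, \quad \frac1p + \frac1q < 1,
\end{equation}
and they explain why these exponents are sharp. Zhong \cite{Zhong1, Zhong2} has carried the theorem to other spaces. Under the borderline assumption
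\begin{equation}\label{eq:B}
	K \text{ is constant}, \qquad \Sigma \log^\mu(e+\Sigma) \in L^1_\loc(\Omega) \text{ for some } \mu > n-1,
\end{equation}
Dole\v zalov\'a, Kangasniemi and Onninen \cite{DKO} proved that the solutions of \eqref{eq:linear} are continuous.

These single-value results all keep the factor $\abs{f-y_0}^n$, which plays the role of the Lipschitz condition in the uniqueness theorem for ordinary differential equations. We ask what can replace it. By a \emph{modulus} we mean a continuous function $\omega \colon [0,\infty) \to [0,\infty)$ which is positive on $(0,\infty)$ and satisfies $\omega(t) \le C(1+t)$ for some $C$. We study the solutions $f \in W^{1,n}_\loc(\Omega,\R^n)$ of
\begin{equation}\label{eq:main}
	\abs{Df}^n \le K J_f + \Sigma\, \omega(\abs{f-y_0})^n \qquad \text{a.e.\ in } \Omega.
\end{equation}
Maps of one variable show that \emph{Osgood's condition}
\begin{equation}\label{eq:osgood}
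	\int_0^1 \frac{\dd t}{\omega(t)} = \infty
\end{equation}
is necessary for the Reshetnyak property. It turns out not to be sufficient, even for non-decreasing $\omega$ and constant $K$ and $\Sigma$. The condition must persist when small multiples of the chords of $\omega$ through the origin are added to $\omega$.

\begin{defn}\label{def:stable}
A modulus $\omega$ satisfies the \emph{$n$-stable Osgood condition} if
\[
	\sum_{j=1}^\infty \int_{t_{j+1}}^{t_j} \frac{\dd t}{\omega(t) + \delta_j\, \omega(t_j)\, t/t_j} = \infty
\]
whenever $t_1 > t_2 > \cdots$ tend to $0$ and the numbers $\delta_j \ge 0$ satisfy $\sum_j \delta_j^{n-1} < \infty$.
\end{defn}

Our first main result is a complete answer to the question.

\begin{thm}\label{thm:stable}
Let $n \ge 2$ and $y_0 \in \R^n$, and let $\omega$ be a modulus. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
	\item The modulus $\omega$ satisfies the $n$-stable Osgood condition.
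	\item For every domain $\Omega \subset \R^n$ and all $K,\Sigma$ satisfying \eqref{eq:A} or \eqref{eq:B}, every solution of \eqref{eq:main} has the Reshetnyak property at $y_0$.
	\item For every domain $\Omega \subset \R^n$ and all constants $K \ge 1$, $\Sigma \ge 0$, a Lipschitz solution of \eqref{eq:main} that equals $y_0$ on a non-empty open set is constant.
\end{enumerate}
\end{thm}

The choice $\delta_j = 0$ shows that (i) implies \eqref{eq:osgood}. If $\omega$ is concave, its chords lie below its graph, and the two conditions are equivalent. Thus the theorems of \cite{KO-single} and \cite{KOZ} are contained in the case $\omega(t)=t$, and they remain true for moduli that behave like $t \log(1/t)$ or $t \log(1/t) \log\log(1/t)$ near $0$. For general $\omega$, the condition does depend on $n$; see Example \ref{ex:dimension}.

For concave moduli and constant $K$, we also find the optimal integrability of $\Sigma$. Recall that the Lorentz space $L^{p,1}$ is defined by the norm
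\[
	\norm{g}_{p,1} = \int_0^\infty \big\lvert\{\abs{g} > \lambda\}\big\rvert^{1/p} \dd\lambda = \frac1p \int_0^\infty t^{1/p-1} g^*(t) \dd t,
\]
where $\abs{E}$ denotes Lebesgue measure and $g^*$ is the non-increasing rearrangement of $\abs{g}$. By H\"older's inequality, \eqref{eq:B} implies that $\Sigma^{1/n} \in L^{n,1}_\loc(\Omega)$.

\begin{thm}\label{thm:lorentz}
Let $\omega$ be a concave modulus, and let $K \ge 1$ be a constant.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item If \eqref{eq:osgood} holds and $\Sigma^{1/n} \in L^{n,1}_\loc(\Omega)$, then every solution of \eqref{eq:main} has the Reshetnyak property at $y_0$.
	\item Let $\Omega = \B^n(0,1)$ and $\Sigma(x) = s(\abs{x})^n$, where $s \colon (0,1] \to (0,\infty)$ is non-increasing. If \eqref{eq:osgood} fails, or if $\Sigma^{1/n} \notin L^{n,1}(\Omega)$, then some continuous solution of \eqref{eq:main} does not have the Reshetnyak property at $y_0$.
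\end{enumerate}
\end{thm}

In particular, $L^{n,1}$ is the largest rearrangement-invariant space for which (a) holds, and a stronger assumption on one of $\omega$ and $\Sigma$ never compensates for a weaker one on the other. Part (a) covers maps that do not satisfy \eqref{eq:linear} for any $K$ and any $\Sigma \in L^1_\loc$; see Example \ref{ex:new}.

We leave two points open. We do not know whether concavity in (a) can be replaced by the $n$-stable Osgood condition. Also, our proof that (iii) implies (i) uses a constant $K = K(n)$, so for non-concave $\omega$ it does not settle what happens for a fixed $K$ close to $1$.

\subsection{Nonlinear Beltrami equations}

Inequality \eqref{eq:main} arises when one subtracts two solutions of an elliptic system whose dependence on the unknown is not Lipschitz. The following is a typical consequence.

\begin{cor}\label{cor:beltrami}
Let $\Omega \subset \C$ be a domain, let $0 \le k < 1$, let $\sigma \in L^{2,1}_\loc(\Omega)$ be non-negative, and let $\omega$ be a concave modulus satisfying \eqref{eq:osgood}. Suppose that $\mathcal{H} \colon \Omega \times \C \times \C \to \C$ satisfies
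\[
	\abs{\mathcal{H}(z,a,\xi) - \mathcal{H}(z,a',\xi')} \le k \abs{\xi-\xi'} + \sigma(z)\, \omega(\abs{a-a'}).
\]
If $f_1, f_2 \in W^{1,2}_\loc(\Omega,\C)$ are distinct solutions of $f_{\bar z} = \mathcal{H}(z,f,f_z)$, then $f_1-f_2$ is continuous, and its zeros are isolated and have positive index.
\end{cor}

\subsection{Structure of this paper}

We follow the outline of \cite{KO-single}: first the fiber is shown to be totally disconnected, and then the degree is shown to be positive near it. Section \ref{sec:cont} contains a Lorentz estimate for a scalar equation, which also gives continuity. Section \ref{sec:disc} treats total disconnectedness, and is where the $n$-stable condition enters. Section \ref{sec:degree} collects the degree theory we need.

Positivity of the degree is proved in Section \ref{sec:pos}. In \cite{KO-single}, negative degrees are excluded first by a smallness argument, which is not available when $\omega(t)/t$ is unbounded. We treat negative and zero degrees together, by a level set argument for Theorem \ref{thm:stable} and by a comparison principle for Theorem \ref{thm:lorentz}. The positive results are completed in Section \ref{sec:finish}. Section \ref{sec:examples} contains the examples, which prove the necessity statements.

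From now on $y_0 = 0$ and $\sigma = \Sigma^{1/n}$.

\section{A Lorentz estimate and continuity}\label{sec:cont}

To avoid boundary terms, we work on the flat torus $\T = \R^n/\Z^n$. Recall from \cite{Stein} that a Sobolev function $w$ on $\T$ with $\nabla w \in L^{n,1}$ has a continuous representative, and that
\begin{equation}\label{eq:stein}
	\osc_\T w \le C(n) \norm{\nabla w}_{n,1}.
\end{equation}
We also use Morrey's inequality on spheres: a function in $W^{1,\nu}(\Sph^{n-1})$ with $\nu > n-1$ has oscillation at most $C(n,\nu)$ times the $L^\nu$-norm of its gradient.

The next result is an estimate below the natural exponent, in the tradition of Lewis \cite{Lewis} and Iwaniec and Sbordone \cite{IS}. What matters for us is that its constants do not depend on $H$.

\begin{prop}\label{prop:CZ}
Let $L \ge 1$, and let $H \colon \R \to \R$ be continuous, non-decreasing, and bounded between two positive constants. Suppose that $w \in W^{1,n}(\T)$, a measurable vector field $Y$, a function $g \in L^n(\T)$, and a measurable function $\sigma \ge 0$ satisfy
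\[
	\divg (H(w) Y) = 0, \quad \abs{\nabla w} \le g, \quad \abs{Y} \le g^{n-1}, \quad g^n \le L\, Y \cdot \nabla w + \sigma^n.
\]
Then $\norm{g}_{p,1} \le C \norm{\sigma}_{p,1}$ for all $p \in [p_0,n]$, where $p_0 \in (1,n)$ and $C$ depend only on $n$ and $L$.
\end{prop}

Under these assumptions, put $J = Y \cdot \nabla w$, $\nu = n - 1/2$, and $G = (M g^\nu)^{1/\nu}$, where $M$ is the non-centered maximal operator on $\T$.

\begin{lemma}\label{lem:cancel}
For every $\lambda > 0$, the open set $O = \{G > \lambda\}$ satisfies
\[
	\Big\lvert \int_O J \Big\rvert \le C(n) \lambda^n \abs{O}.
\]
\end{lemma}
\begin{proof}
Let $V$ be a primitive of $1/H$. If $\phi$ is Lipschitz and $c \in \R$, then testing the equation with $\phi\, (V(w)-V(c))$ gives
\begin{equation}\label{eq:test}
	\int_\T \phi J = \int_\T H(w)\big(V(c)-V(w)\big)\, Y \cdot \nabla\phi.
\end{equation}
The choice $\phi=1$ settles the case $O=\T$, so we assume that $O \neq \T$. Since $H$ is non-decreasing,
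\begin{equation}\label{eq:onesided}
	0 \le H(w)\big(V(c)-V(w)\big) \le c-w \qquad \text{where } w \le c.
\end{equation}
There is no such bound where $w > c$. We therefore build a partition of unity whose gradients avoid the large values of $w$.

By the $5r$-covering lemma, $O$ is covered by balls $B_i$ with centers $x_i \in O$ and radii $r_i = \dist(x_i,\T\setminus O)/(100n)$, such that the balls $B_i/5$ are disjoint. Write $j \sim i$ if $2B_i$ meets $2B_j$. In this case $r_i/2 \le r_j \le 2r_i$ and $2B_j \subset 10B_i$, and each $i$ has at most $C(n)$ such neighbors. The ball $10B_i$ is isometric to a Euclidean ball, and a fixed dilate of it meets $\T \setminus O$. Hence
\begin{equation}\label{eq:whitney}
	\int_{10B_i} g^\nu \le C \lambda^\nu \abs{B_i}.
\end{equation}
Let $w_i$ be the mean of $w$ over $2B_i$. By the Poincar\'e inequality,
\[
	\int_{2B_i} \big( \abs{\nabla w}^\nu + r_i^{-\nu} \abs{w-w_i}^\nu \big) \le C\lambda^\nu \abs{B_i},
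\]
and $\abs{w_i-w_j} \le C \lambda r_i$ for $j \sim i$. By Fubini's theorem, Chebyshev's inequality and Morrey's inequality on spheres, there is a set $R_i \subset (r_i,2r_i)$ of length $\abs{R_i} \ge r_i/2$ such that $\abs{w-w_i} \le C\lambda r_i$ a.e.\ on $A_i = \{x : \abs{x-x_i} \in R_i\}$. Define
\[
	\psi_i(x) = \frac{\big\lvert R_i \cap (\abs{x-x_i},\infty) \big\rvert}{\abs{R_i}}, \qquad \phi_i = \psi_i \prod_{j<i} (1-\psi_j).
\]
Then $\psi_i = 1$ on $B_i$, $\psi_i=0$ outside $2B_i$, and $\abs{\nabla\psi_i} \le 2r_i^{-1}\one_{A_i}$ a.e. Consequently $\phi_i \ge 0$, $\sum_i \phi_i = \one_O$, and $\abs{\nabla \phi_i} \le C/r_i$. Moreover, $\nabla\phi_i$ vanishes a.e.\ outside $2B_i \cap \bigcup_{j \sim i} A_j$, and on this set $\abs{w-w_i} \le C_1\lambda r_i$ a.e., with $C_1 = C_1(n)$.

We apply \eqref{eq:test} with $c = w_i + C_1\lambda r_i$. By \eqref{eq:onesided} and \eqref{eq:whitney},
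\[
	\Big\lvert \int_\T \phi_i J \Big\rvert \le C\lambda \int_{2B_i} g^{n-1} \le C\lambda^n \abs{B_i}.
\]
The claim follows by summing over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CZ}]
Since $\abs{J} \le g^n$, we may replace $\sigma$ by $\min(\sigma,(1+L)g)$. Thus we assume that $\sigma \le (1+L)G$. For $\tau > 0$ and $\eps \in (0,1/4]$, let
\[
	\theta(t) = \min(t/\tau,\tau/t)^\eps, \qquad \Psi(t) = t^n\theta(t).
\]
We have $\theta(a) \le \max(a/b,b/a)^\eps\,\theta(b)$ for $a,b>0$, and $\abs{\theta'(t)} \le \eps\theta(t)/t$. The function $\Psi(G) \le G^n$ is integrable. In this paragraph, constants depend only on $n$. By Fubini's theorem and Lemma \ref{lem:cancel},
\begin{equation}\label{eq:small}
\begin{split}
	\Big\lvert \int_\T \theta(G) J \Big\rvert &= \Big\lvert \int_0^\infty \theta'(\lambda) \int_{\{G>\lambda\}} J \,\dd\lambda \Big\rvert \\
	&\le C\eps \int_0^\infty \lambda^{n-1}\theta(\lambda) \abs{\{G>\lambda\}} \dd\lambda \le C\eps \int_\T \Psi(G).
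\end{split}
\end{equation}
Next, $\Psi(t)/t^{\nu+1/4}$ is non-decreasing and $t\Psi'(t) \le (n+1)\Psi(t)$. Integrating the weak type inequality $\abs{\{G>\lambda\}} \le C\lambda^{-\nu} \int_{\{g>\lambda/2\}} g^\nu$ against $\Psi'(\lambda)$ therefore gives $\int \Psi(G) \le C\int\Psi(g)$. For $\delta \in (0,1)$, by distinguishing whether or not $g \le \delta G$, and whether or not $\sigma \le \delta G$, we get
\begin{align*}
	\Psi(g) &\le \delta\Psi(G) + \delta^{-1}\theta(G) g^n, \\
	\theta(G)\sigma^n &\le \delta\Psi(G) + \max(\delta^{-1},1+L) \Psi(\sigma).
\end{align*}
The first of these, with a small $\delta=\delta(n)$, yields $\int\Psi(G) \le C\int\theta(G)g^n$. We now use $g^n \le LJ+\sigma^n$, \eqref{eq:small}, and the second inequality, obtaining
\[
	\int_\T \Psi(G) \le C(L\eps + \delta) \int_\T \Psi(G) + C\max(\delta^{-1},1+L) \int_\T \Psi(\sigma).
\]

We fix $\eps$ and $\delta$, depending on $n$ and $L$, so that the first term can be absorbed. Then $\tau^n \abs{\{g>\tau\}} \le \int \Psi(G) \le C\int\Psi(\sigma)$. With $\tau=2^j$, this implies that
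\[
	\abs{\{g>2^j\}} \le C \sum_{k\in\Z} 2^{n(k-j)-\eps\abs{k-j}} \abs{\{\sigma>2^k\}}.
\]
Let $n-\eps/2 \le p \le n$. Since $t \mapsto t^{1/p}$ is subadditive,
\[
	2^j \abs{\{g>2^j\}}^{1/p} \le C \sum_{k \in \Z} 2^{-\eps\abs{k-j}/(2n)}\, 2^k \abs{\{\sigma>2^k\}}^{1/p}.
\]
Summing over $j \in \Z$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:continuity}
Let $\omega$ be a modulus, and let $f$ be a solution of \eqref{eq:main}. Suppose either that \eqref{eq:A} holds, or that $K$ is constant and $\sigma \in L^{n,1}_\loc(\Omega)$. Then $f$ has a continuous representative.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.2]{KO-cont}, a $W^{1,n}_\loc$-solution of $\abs{Df}^n \le KJ_f + \Sigma'$ has a continuous representative if $K \in L^p_\loc$, $\Sigma'/K \in L^{q'}_\loc$ and $1/p+1/q'<1$. Under \eqref{eq:A}, this applies to $\Sigma' = \Sigma\,\omega(\abs{f})^n$ with a $q'<q$, because $f$ is locally integrable to every finite power.

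In the second case, let $B \Subset \Omega$ be a ball of radius less than $1/4$, let $\eta \in C_0^\infty(B,[0,1])$, and let $F=\eta f$. Put $b = \abs{f}\abs{\nabla\eta}$, and note that $b \in L^{2n}$. Since $\abs{J_F - \eta^nJ_f} \le Cb(\eta\abs{Df}+b)^{n-1}$, Young's inequality and the bound $\omega(t) \le C(1+t)$ give
\[
	\abs{DF}^n \le 2^nKJ_F + C\big(b + \sigma\one_B + \sigma\abs{F}\big)^n,
\]
where $C=C(n,K,\omega)$. We view $F$ as a map on $\T$, and apply Proposition \ref{prop:CZ} with $H=1$, $w=F_1$, $Y = \adj(DF)e_1$ and $g=\abs{DF}$. For $p_0 \le p < n$, we obtain
\begin{equation}\label{eq:absorb}
	\norm{DF}_{p,1} \le C\big( \norm{b}_{n,1} + \norm{\sigma\one_B}_{n,1} + \norm{\sigma F}_{p,1} \big),
\end{equation}
and the left-hand side is finite.

Let $\delta = 1/p-1/n$. For measurable $A,E \subset \R^n$,
\[
	\int_A\int_E \frac{\dd y \dd x}{\abs{x-y}^{n-1}} \le C\min\big(\abs{A}\abs{E}^{1/n}, \abs{E}\abs{A}^{1/n}\big) \le C\abs{A}^{1-\delta}\abs{E}^{1/p}.
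\]
As $\abs{F}$ is dominated by the Riesz potential of $\abs{DF}$, the layer cake formula gives $\int_A\abs{F} \le C(n)\abs{A}^{1-\delta}\norm{DF}_{p,1}$. Hence $F^*(t) \le C(n)t^{-\delta}\norm{DF}_{p,1}$. Since $(\sigma F)^*(2t) \le (\sigma\one_B)^*(t)F^*(t)$, it follows that
\[
	\norm{\sigma F}_{p,1} \le C(n) \norm{\sigma\one_B}_{n,1}\norm{DF}_{p,1}.
\]
If $B$ is a small enough ball around a given point, we can thus absorb the last term of \eqref{eq:absorb}, uniformly in $p$. Letting $p \to n$ shows that $DF \in L^{n,1}$, so $F$ has a continuous representative.
\end{proof}

\section{Total disconnectedness}\label{sec:disc}

Let $f \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous, and let $Z = f^{-1}\{0\}$. On $\Omega\setminus Z$, we define
\[
	u = \log\frac{1}{\abs{f}}, \qquad X = -\frac{\adj(Df) f}{\abs{f}^n},
\]
where $Df \adj(Df) = J_f I$. Then
\begin{equation}\label{eq:X}
	\divg X = 0, \qquad X\cdot\nabla u = \frac{J_f}{\abs{f}^n}, \qquad \abs{X} \le \frac{\abs{Df}^{n-1}}{\abs{f}^{n-1}}.
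\end{equation}
The first identity follows by mollification from the Piola identity and the fact that $y/\abs{y}^n$ is divergence free. It can be tested with any $W^{1,n}$-function of compact support in $\Omega\setminus Z$.

We write the modulus in the logarithmic variable as
\[
	h(s) = e^s\omega(e^{-s}), \qquad s \ge 0.
\]
The $n$-stable Osgood condition then states that
\begin{equation}\label{eq:stable}
	\sum_j \int_{u_j}^{u_{j+1}} \frac{\dd s}{h(s)+\delta_j h(u_j)} = \infty
\end{equation}
whenever $0 \le u_1<u_2<\cdots$ tend to infinity, $\delta_j \ge 0$, and $\sum_j\delta_j^{n-1}<\infty$. We use it only through the following lemma.

\begin{lemma}\label{lem:gamma}
If $\omega$ satisfies the $n$-stable Osgood condition, then there are $u_* \ge 0$ and a piecewise continuous $\gamma \colon [u_*,\infty) \to (0,\infty)$ such that
\[
	\gamma \le \frac1h, \qquad \int_{u_*}^\infty\gamma = \infty, \qquad \int_s^\infty\gamma^n \le C(n)\gamma(s)^{n-1} \quad\text{for all } s \ge u_*.
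\]
\end{lemma}
\begin{proof}
Let $\bar h(s) = \max_{[0,s]}h$. Suppose first that $\bar h(s)\le s$ for arbitrarily large $s$, and let $\gamma(s) = 1/\max(\bar h(s),s)$. For each such $s$ we have $\int_{s/2}^s\gamma \ge 1/2$, so the integral of $\gamma$ diverges. Since $\gamma$ is non-increasing, we also have, for every $s$,
\[
	\int_s^\infty\gamma^n \le \int_0^\infty \min(\gamma(s),1/t)^n\dd t = \frac{n}{n-1}\gamma(s)^{n-1}.
\]

Suppose then that $\bar h(s)>s$ for all large $s$. For large $j$, let $u_j$ be the first point with $h(u_j)=2^j$, and let $I_j=[u_j,u_{j+1})$. Then $h<2^{j+1}$ on $I_j$, and $\abs{I_j} \le u_{j+1} < 2^{j+1}$. Let $\delta_j>0$ be the unique solution of
\begin{equation}\label{eq:delta}
	\delta_j^{n-1} = \int_{I_j}\frac{\dd s}{h(s)+\delta_j2^j}.
\end{equation}
Then $\delta_j^n \le 2^{-j}\abs{I_j} \le 2$. Moreover $\sum_j\delta_j^{n-1}=\infty$, as otherwise \eqref{eq:delta} would contradict \eqref{eq:stable}. Set $\gamma = 1/(h+\delta_j2^j)$ on $I_j$. The first two claims now hold. The third one follows since $\gamma \ge 2^{-j-2}$ on $I_j$ and
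\[
	\int_{I_j}\gamma^n \le (\delta_j2^j)^{1-n}\int_{I_j}\gamma = 2^{-j(n-1)}. \qedhere
\]
\end{proof}

The function $\gamma$ takes the place of the weight $1/s$ in the $\log\log$-estimate of Onninen and Zhong \cite{OZ}, which was also used in \cite[Section 2]{KO-single}.

\begin{lemma}\label{lem:disconnected}
Let $f$ be a continuous solution of \eqref{eq:main}, where $\omega$ satisfies the $n$-stable Osgood condition, $K \in L^p_\loc(\Omega)$ for some $p \in (n-1,\infty)$, and $\Sigma/K \in L^1_\loc(\Omega)$. Then $f \equiv 0$, or $Z$ is totally disconnected.
\end{lemma}
\begin{proof}
Let $\Omega' = \{\abs{f}<e^{-u_*}\}$ and $\eta \in C_0^\infty(\Omega',[0,1])$, and set $u=\infty$ on $Z$. For an integer $a>u_*$, let $\gamma_a = \gamma\one_{[u_*,a)}$ and $\Gamma_a(s) = \int_s^\infty\gamma_a^n$. Then $\Gamma_a \le C\gamma_a^{n-1}$. Define $g_a = \gamma_a(u)\abs{Df}/\abs{f}$ on $\Omega'\setminus Z$ and $g_a=0$ on $Z$, so that $g_a \in L^n_\loc(\Omega')$.

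We multiply \eqref{eq:main} by $\eta^n\gamma_a(u)^n/(K\abs{f}^n)$ and use $\gamma h \le 1$. Testing $\divg X=0$ with $\eta^n\Gamma_a(u)$, we get
\begin{align*}
	\int\frac{\eta^ng_a^n}{K} &\le \int\eta^n\gamma_a(u)^n X\cdot\nabla u + \int\frac{\eta^n\Sigma}{K} \\
	&= n\int\eta^{n-1}\Gamma_a(u)X\cdot\nabla\eta + \int\frac{\eta^n\Sigma}{K}
	\le C\int(\eta g_a)^{n-1}\abs{\nabla\eta} + \int\frac{\eta^n\Sigma}{K}.
\end{align*}
By Young's inequality,
\[
	\int\frac{\eta^ng_a^n}{K} \le C\int K^{n-1}\abs{\nabla\eta}^n + C\int\frac{\eta^n\Sigma}{K}.
\]
The functions $v_a = \int_{u_*}^{u}\gamma_a$ are continuous, lie in $W^{1,n}_\loc(\Omega')$, and satisfy $\abs{\nabla v_a} \le g_a$. By H\"older's inequality, their gradients are bounded in $L^\nu_\loc(\Omega')$ uniformly in $a$, where $\nu = np/(p+1)>n-1$. Note also that $v_a(x)\to\infty$ as $a \to \infty$ if and only if $x\in Z$.

Let $x_0$ be a point of a connected set $P\subset Z$ with more than one point. Every small sphere $S_r$ centered at $x_0$ meets $P$. By Fatou's lemma and Morrey's inequality on spheres, $\liminf_{a\to\infty}\osc_{S_r}v_a<\infty$ for a.e.\ small $r$. Such a sphere must lie in $Z$. By continuity, $x_0\in\intr Z$.

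Hence, if $Z$ is not totally disconnected, $\intr Z$ has a component $D$. Applying the above to $P=\overline D\cap\Omega$ shows that $D$ is closed in $\Omega$. Thus $D=\Omega$.
\end{proof}

\section{Degree theory}\label{sec:degree}

We refer to \cite[Chapters 1--2]{FG} for the topological degree and the local index. Let $f \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous. By an \emph{$\eps$-component} we mean a component $U$ of $\{\abs{f}<\eps\}$ such that $U\Subset\Omega$. Then $\abs{f}=\eps$ on $\partial U$, so $\deg(f,y,U)$ has the same value for all $y\in\B^n(0,\eps)$. As in \cite{KO-single}, we denote this value by $\deg(f,U)$.

\begin{lemma}\label{lem:formulas}
Let $U$ be an $\eps$-component. For every bounded Borel function $\phi$ on $\B^n(0,\eps)$,
\begin{equation}\label{eq:degree}
	\int_U\phi(f)J_f = \deg(f,U)\int_{\B^n(0,\eps)}\phi.
\end{equation}
If $\varphi\in W^{1,n}(U)$ has compact support in $U$ and equals $1$ in a neighborhood of $Z\cap U$, then
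\begin{equation}\label{eq:flux}
	\int_{U\setminus Z}X\cdot\nabla\varphi = n\abs{\B^n(0,1)}\deg(f,U).
\end{equation}
\end{lemma}
\begin{proof}
For continuous $\phi$ with compact support, \eqref{eq:degree} follows from the smooth case, since the mollifications of $f$ converge uniformly and in $W^{1,n}$ near $\overline U$. Both sides are integrals of $\phi$ against finite signed Borel measures, so the general case follows.

The difference of two functions $\varphi$ as above has compact support in $U\setminus Z$. By \eqref{eq:X}, it therefore suffices to consider $\varphi=\chi(\abs{f})$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes near $\eps$. Then $X\cdot\nabla\varphi = -\chi'(\abs{f})\abs{f}^{1-n}J_f$, and \eqref{eq:degree} gives \eqref{eq:flux}.
\end{proof}

The next fact is standard; compare \cite[Section 3]{KO-single}.

\begin{lemma}\label{lem:shrink}
Suppose that $Z$ is totally disconnected, and let $B\Subset\Omega$ be a ball centered at $x_0\in Z$. For all small $\eps$, the point $x_0$ lies in an $\eps$-component contained in $B$.
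\end{lemma}
\begin{proof}
The set $Z\cap\overline B$ is compact and totally disconnected. It therefore has a relatively open and closed subset $Z'$ with $x_0\in Z'\subset B$. Choose an open set $D$ with $Z'\subset D\Subset B$ and $\overline D\cap Z=Z'$. Then $\min_{\partial D}\abs{f}>0$, and any smaller $\eps$ will do.
\end{proof}

\section{Positivity of the degree}\label{sec:pos}

In this section, $f$ is a continuous solution of \eqref{eq:main} and $U$ is an $\eps$-component. We study the continuous function
\[
	v\colon\overline U\to[0,\infty], \qquad v(x) = \int_{\abs{f(x)}}^\eps\frac{\dd t}{\omega(t)}.
\]
It vanishes on $\partial U$, and $\abs{\nabla v}\le\abs{Df}/\omega(\abs{f})$ a.e.\ in $U\setminus Z$. Under Osgood's condition, $v=\infty$ on $Z \cap U$. Our goal is to show that $v$ is bounded whenever $\deg(f,U)\le0$.

\subsection{General moduli}

Here we use the De Giorgi--Stampacchia method. Closely related level set estimates appear, for $\omega(t)=t$ and degree zero, in \cite[Section 4]{KO-single} and \cite{KOZ}; see also \cite[Theorem 1.6]{KO-cont}.

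\begin{lemma}\label{lem:levelset}
Let $\omega$ be a modulus, and suppose that \eqref{eq:A} or \eqref{eq:B} holds. If $\deg(f,U)\le0$, then $v$ is bounded.
\end{lemma}
\begin{proof}
Let $0\le s<t<\infty$ and $E=\{x\in U : s<v(x)<t\}$. By \eqref{eq:degree}, the integral of $J_f/\omega(\abs{f})^n$ over $E$ is non-positive. Hence \eqref{eq:main} gives
\[
	\int_E\frac{\abs{\nabla v}^n}{K} \le \int_E\frac{\Sigma}{K}.
\]
We apply the $W^{1,1}$-Sobolev inequality to the zero extension of $\min((v-s)^+,t-s)$. Together with H\"older's inequality, this yields
\begin{equation}\label{eq:sobolev}
	(t-s)\abs{\{v>t\}}^{\frac{n-1}{n}} \le C\Big(\int_E\frac\Sigma K\Big)^{\frac1n}\Big(\int_EK^{\frac1{n-1}}\Big)^{\frac{n-1}{n}}.
\end{equation}

Let $s_k=\inf\{s\ge0 : \abs{\{v>s\}}\le2^{-k}\abs{U}\}$ and $E_k=\{s_k<v<s_{k+1}\}$. The sets $E_k$ are disjoint, and $\abs{E_k}\le2^{-k}\abs{U}$. Starting from $s_0=0$, we use \eqref{eq:sobolev} with $s=s_k$ and $t\uparrow s_{k+1}$. We find inductively that every $s_k$ is finite, and that
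\[
	s_{k+1}-s_k \le C\,2^{k\frac{n-1}{n}}\Big(\int_{E_k}\frac\Sigma K\Big)^{\frac1n}\Big(\int_{E_k}K^{\frac1{n-1}}\Big)^{\frac{n-1}{n}},
\]
with $C$ independent of $k$. Under \eqref{eq:A}, H\"older's inequality bounds the right-hand side by $C2^{-k(1-1/p-1/q)/n}$. Under \eqref{eq:B}, we split $E_k$ according to whether $\Sigma\le2^{k/2}$, and for $k \ge 1$ obtain the bound
\[
	C\,2^{-\frac{k}{2n}} + C\,k^{-\frac{\mu}{n}}\Big(\int_{E_k}\Sigma\log^\mu(e+\Sigma)\Big)^{\frac1n}.
\]
This is summable by H\"older's inequality, since $\mu>n-1$. In both cases $s_\infty=\lim_k s_k$ is finite. The open set $\{v>s_\infty\}$ has measure zero, so it is empty.
\end{proof}

\subsection{Concave moduli}

The preceding argument sees only the $L^n$-norms of $\sigma$ on the sets $E_k$, and the sum of these is not controlled by $\norm{\sigma}_{n,1}$. Proposition \ref{prop:CZ} cannot be applied to $v$ either, since $X$ may have sources of both signs on $Z$. Instead, we construct a solution $w$ of the same equation without sources, and compare $v$ with $w$. The result is quantitative and does not require Osgood's condition.

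\begin{prop}\label{prop:comparison}
Let $\omega$ be a concave modulus, let $K$ be constant, and let $\sigma\in L^{n,1}(U)$. If $\deg(f,U)\le0$, then
\[
	\sup_U v \le C(n,K)\norm{\sigma\one_U}_{n,1}.
\]
\end{prop}
\begin{proof}
Replacing $f$ by $f(x_1+Rx)$ and $\sigma$ by $R\sigma(x_1+Rx)$ changes neither side. We may thus assume that $\overline U\subset\B^n(0,1/4)$, and view $U$ as a subset of $\T$. Fix $\kappa>0$ and $0<T<\sup_Uv$, and let $\sigma_1=(\sigma+\kappa)\one_U$. It suffices to show that $T\le C(n,K)\norm{\sigma_1}_{n,1}$.

\emph{Step 1: an equation for $v$.}
For $s\in[0,T]$, let $H(s)=(\omega(\rho)/\rho)^{n-1}$, where $\rho \in (0,\eps]$ is determined by $\int_\rho^\eps\dd t/\omega(t)=s$. Extend $H$ continuously by constants to $\R$. Since $\omega$ is concave, $H$ is Lipschitz and non-decreasing, and it is bounded between positive constants. On $E=\{x\in U : v(x)<T\}$, put
\[
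	g=\frac{\abs{Df}}{\omega(\abs{f})}, \qquad Y=\frac{X}{H(v)}=-\frac{\adj(Df)f}{\omega(\abs{f})^{n-1}\abs{f}}.
\]
Then $g\in L^n(E)$, $\abs{\nabla v}\le g$ and $\abs{Y}\le g^{n-1}$.

Let $E_1=\{x \in E : g\ge2\sigma_1\}$ and $E_2=E\setminus E_1$. On $E_1$, \eqref{eq:main} gives $0<\abs{Df}^n\le2KJ_f$, so the singular values of $Df$ are comparable within a factor $2K$. As in Reshetnyak's theory \cite{Reshetnyak}, let $A=J_f^{2/n}(Df^{\top}Df)^{-1}$ on $E_1$. Let $A=I$ on $\T\setminus E_1$, and set
\[
	a(x,\xi)=(A(x)\xi\cdot\xi)^{\frac{n-2}{2}}A(x)\xi.
\]
The eigenvalues of $A$ lie in $[(2K)^{-2},(2K)^2]$. Hence
\[
	(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi') \ge c(\abs{\xi}+\abs{\xi'})^{n-2}\abs{\xi-\xi'}^2.
\]
From $\nabla v=-Df^{\top}f/(\abs{f}\omega(\abs{f}))$, we see that $a(x,\nabla v)=Y$ and $\sigma_1\le g\le2K\abs{\nabla v}$ on $E_1$. We correct $a$ on $E_2$ by defining
\[
	\cB(x,\xi)=a(x,\xi)+\one_{E_2}(x)\big(\sigma_1^{n-2}(\xi-\nabla v)+Y-a(x,\nabla v)\big).
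\]
Now $\cB(x,\nabla v)=Y$ on all of $E$. Since $g<2\sigma_1$ on $E_2$, the following hold for a.e.\ $x\in\T$, with $c,C>0$ depending only on $n$ and $K$:
\begin{gather}
	\abs{\cB(x,\xi)}\le C(\abs{\xi}+\sigma_1)^{n-1}, \qquad \cB(x,\xi)\cdot\xi\ge c\abs{\xi}^n-C\sigma_1^n, \label{eq:B1}\\
	(\cB(x,\xi)-\cB(x,\xi'))\cdot(\xi-\xi')\ge c\abs{\xi-\xi'}^n. \label{eq:B2}
\end{gather}
For a.e.\ $x\in E$, we have moreover
\begin{equation}\label{eq:B3}
	(\cB(x,\xi)-Y)\cdot(\xi-\nabla v)\ge c(\abs{\xi}+\abs{\nabla v}+\sigma_1)^{n-2}\abs{\xi-\nabla v}^2.
\end{equation}
Indeed, this follows from $\sigma_1\le2K\abs{\nabla v}$ on $E_1$, and from the term $\sigma_1^{n-2}(\xi-\nabla v)$ on $E_2$.

\emph{Step 2: a solution without sources.}
We claim that there is a $w\in W^{1,n}(\T)$ with mean value $T/2$ such that
\begin{equation}\label{eq:w}
	\divg\big(H(w)\cB(x,\nabla w)\big)=0 \qquad\text{on }\T.
\end{equation}
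Given $z\in L^n(\T)$, the Browder--Minty theorem and \eqref{eq:B1}--\eqref{eq:B2} provide a unique $Sz\in W^{1,n}(\T)$ with mean value $T/2$ such that $H(z)\cB(x,\nabla Sz)$ is divergence free. By \eqref{eq:B1}, the range of $S$ is bounded in $W^{1,n}(\T)$, and thus precompact in $L^n(\T)$. Testing the equations for $z$ and $z'$ with $Sz-Sz'$ gives
\[
	c\,(\min H)\norm{\nabla Sz-\nabla Sz'}_{L^n}^{n-1} \le \norm{(H(z)-H(z'))\cB(x,\nabla Sz)}_{L^{n/(n-1)}}.
\]
So $S$ is continuous on $L^n(\T)$, by dominated convergence. Schauder's theorem now yields a fixed point $w$.

By \eqref{eq:B1}, Proposition \ref{prop:CZ} applies to $w$ and the field $\cB(x,\nabla w)$, with suitable multiples of $\abs{\nabla w}+\sigma_1$ and $\sigma_1$ in the roles of $g$ and $\sigma$. Together with \eqref{eq:stein}, it shows that $w$ is continuous and
\[
	\osc_\T w\le C_0\norm{\sigma_1}_{n,1}, \qquad C_0=C_0(n,K).
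\]

\emph{Step 3: comparison.}
Suppose towards a contradiction that $T>2C_0\norm{\sigma_1}_{n,1}$. Then $0<w<T$ on $\T$. We use a truncation that is familiar from uniqueness proofs for quasilinear equations, such as \cite{BGM}. For $0<\delta<T-\max w$, define on $U$
\[
	\varphi_\delta=\min\big(\delta^{-1}(v-w)^+,1\big), \qquad D_\delta=\{0<v-w<\delta\}\subset E.
\]
The function $\varphi_\delta \in W^{1,n}(U)$ has compact support in $U$. It equals $1$ on the non-empty open set $\{v>T\}$, which contains $Z\cap U$. We use it as a test function in \eqref{eq:flux} and in \eqref{eq:w}, and subtract. Since $\deg(f,U)\le0$, the result is
\[
	\int_{D_\delta}\big(H(v)Y-H(w)\cB(x,\nabla w)\big)\cdot\nabla(v-w)\le0.
\]
The vector in parentheses equals $H(v)(Y-\cB(x,\nabla w))+(H(v)-H(w))\cB(x,\nabla w)$. Let $W=\abs{\nabla v}+\abs{\nabla w}+\sigma_1\in L^n(E)$. By \eqref{eq:B3}, \eqref{eq:B1} and the Lipschitz continuity of $H$,
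\[
	\int_{D_\delta}W^{n-2}\abs{\nabla(v-w)}^2\le C\delta\int_{D_\delta}W^{n-1}\abs{\nabla(v-w)},
\]
where $C$ is independent of $\delta$. The Cauchy--Schwarz inequality and $W\ge\kappa$ then give
\[
	\kappa^{n-2}\int_U\abs{\nabla\varphi_\delta}^2\le C\int_{D_\delta}W^n.
\]
The sets $D_\delta$ decrease to the empty set as $\delta\to0$, so the right-hand side tends to zero. By the Poincar\'e inequality, $\varphi_\delta\to0$ in $L^2(U)$. This is impossible, since $\varphi_\delta=1$ on $\{v>T\}$.
\end{proof}

\section{The single-value theorems}\label{sec:finish}

We can now prove the positive results. The counting argument is that of \cite[Section 5]{KO-single}.

\begin{proof}[Proof of Theorem \ref{thm:stable}, \textup{(i)}$\Rightarrow$\textup{(ii)}, and of Theorem \ref{thm:lorentz}\,\textup{(a)}]
In both cases, $\omega$ satisfies the $n$-stable Osgood condition. By Lemma \ref{lem:continuity}, we may take $f$ to be continuous. Suppose that $f\not\equiv0$. Then $Z$ is totally disconnected by Lemma \ref{lem:disconnected}. If an $\eps$-component $U$ meets $Z$, the associated function $v$ is unbounded by \eqref{eq:osgood}. Hence $\deg(f,U)\ge1$, by Lemma \ref{lem:levelset} or Proposition \ref{prop:comparison}.

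Let $x_0\in Z$. By Lemma \ref{lem:shrink}, $x_0$ lies in an $\eps$-component $U$ for some $\eps$. Suppose that $U$ contains $k$ distinct points of $Z$. By the same lemma, these lie in $k$ distinct $\eps'$-components for some $\eps'<\eps$. The compact set $Z\cap U$ meets only finitely many $\eps'$-components, and each of them has degree at least $1$. By the additivity and excision properties of the degree, $k\le\deg(f,U)$. Thus $Z\cap U$ is finite, and $Z$ is discrete.

Finally, let $V$ be a neighborhood of $x_0$. For small $\eps$, the $\eps$-component $U_\eps$ containing $x_0$ lies in $V$ and contains no other point of $Z$. Therefore $i(x_0,f)=\deg(f,U_\eps)\ge1$. Since the degree is non-zero, $\B^n(0,\eps)\subset f(U_\eps)\subset f(V)$.
\end{proof}

The implication (ii)$\Rightarrow$(iii) of Theorem \ref{thm:stable} is immediate.

\begin{proof}[Proof of Corollary \ref{cor:beltrami}]
The map $f=f_1-f_2$ satisfies $\abs{f_{\bar z}}\le k\abs{f_z}+\sigma\omega(\abs{f})$. Let $k'=(1+k)/2$ and $K=(1+k')/(1-k')$. Where $\abs{f_{\bar z}}\le k'\abs{f_z}$, we have $\abs{Df}^2\le KJ_f$. Elsewhere $(k'-k)\abs{f_z}\le\sigma\omega(\abs{f})$, and so $\abs{Df}\le C(k)\sigma\omega(\abs{f})$. Hence \eqref{eq:main} holds with $\Sigma$ a constant multiple of $\sigma^2$, and Theorem \ref{thm:lorentz}\,(a) applies.
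\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Necessity of the stable condition}

Write $d=n-1$ and $x=(x',x_n)$. We recall the Zorich map; see e.g.\ \cite[Section I.3]{Rickman}. After a linear change of variables, it provides a $\Z^d$-periodic Lipschitz map $\zeta\colon\R^d\to\Sph^d$ such that
\[
	\mathcal{Z}(x)=e^{-x_n}\zeta(x')
\]
is $K_0$-quasiregular, with $K_0=K_0(n)$. The map $\mathcal{Z}(Nx)$ decays at the rate $N$. The idea is to increase $N$ at those levels where $\omega$ is large. For this, we need to undo $\zeta(Nx')$ within a thin layer. The cellular construction below is of a type used in quantitative homotopy theory; see \cite{CDMW}. Fix a point $p_*\in\Sph^d$.

\begin{lemma}\label{lem:homotopy}
For all integers $N,\ell\ge1$, there are $\tau\in(0,\ell^{-d}+3/N]$ and a $C(n)N\ell$-Lipschitz map $\Theta\colon[0,1]^d\times[0,\tau]\to\Sph^d$ with $\Theta(x',0)=\zeta(Nx')$ and $\Theta(x',\tau)=p_*$.
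\end{lemma}
\begin{proof}
Fix a Lipschitz map $\beta\colon\R^d\to\Sph^d$ which equals $p_*$ outside $(0,1)^d$ and has the same degree as $\zeta$ has on $\R^d/\Z^d$. By Hopf's degree theorem, there is a periodic Lipschitz homotopy from $\zeta$ to the periodic extension of $\beta|_{[0,1]^d}$. We follow it by the periodic extension of $\beta(x'/s)$, $x' \in [0,1]^d$, with $s$ decreasing from $1$ to $1/\ell$; this homotopy is $C\ell$-Lipschitz. After scaling by $1/N$, we have used a layer of height at most $2/N$, with Lipschitz constant $CN\ell$.

We now magnify by the factor $N\ell$. The current map is defined on $[0,N\ell]^d$. It is a translate of $\beta$ on each unit cube $\ell i+[0,1]^d$, $i\in\{0,\dots,N-1\}^d$, and equals $p_*$ elsewhere. We place it on the bottom of the box
\[
	Q=[0,N\ell]^d\times[0,m], \qquad m=\lfloor N/\ell^{d-1}\rfloor+1.
\]
It suffices to find a $C(n)$-Lipschitz extension to $Q$ that equals $p_*$ on the top, because $m/(N\ell)\le\ell^{-d}+1/N$.

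Divide $Q$ into unit cubes, labelled by their lowest corners. For each $i$, we define a path through adjacent cubes as follows. Write $i_1=k\ell^{d-1}+r$ with $0\le r<\ell^{d-1}$, and let $r_2,\dots,r_d$ be the digits of $r$ in base $\ell$. The path enters through the bottom face of the cube $(\ell i,0)$ and rises to $(\ell i,k)$. It then moves in the directions $2,\dots,d$, one after another, to the cube
\[
	(\ell i_1,\ \ell i_2+r_2,\ \dots,\ \ell i_d+r_d,\ k).
\]
From there it moves in the first coordinate direction until it leaves $Q$.

No face is crossed twice. Indeed, the first two parts of the path stay above $\ell i+[0,\ell]^d$, and the row of cubes used by the last part determines $i$. No path crosses the top of $Q$.

On each face crossed by a path we put an isometric copy of $\beta|_{[0,1]^d}$, oriented according to the direction of crossing, and consistently with the given values on the bottom. On all other faces we put the constant $p_*$. A path that enters a cube also leaves it, so the resulting map has degree zero on the boundary of each cube. By Hopf's theorem, it has a Lipschitz extension to that cube. Only finitely many boundary maps occur up to translation, and so the Lipschitz constants can be bounded by $C(n)$.
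\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Suppose that the series in \eqref{eq:stable} converges for some $u_j$ and $\delta_j$ with $\sum_j\delta_j^{d}<\infty$. After dropping finitely many terms, we may assume that $\delta_j\le1/2$. For $s\in[u_j,u_{j+1})$, let $N(s)$ be the smallest of the numbers $1,2,4,\dots$ that is at least $\max_{i\le j}\delta_ih(u_i)$. Then $N$ is a non-decreasing step function, $e^{-s}N(s)$ is bounded, and
\begin{equation}\label{eq:time}
	\int_{u_1}^\infty\frac{\dd s}{h(s)+N(s)}<\infty.
\end{equation}
If $N$ jumps at $u_j$ from $N_-$ to $N_+$, then $N_-<N_+\le2\delta_jh(u_j)\le h(u_j)$.

We define $f$ on the column $(0,1)^d\times(0,\infty)$ by stacking layers of two kinds, starting from $x_n=0$ and $s=u_1$.

For each maximal interval on which $N(s)$ has a constant value $N$, we use a layer with
\[
	f(x)=\mathcal{Z}(Nx',s(x_n)), \qquad s'=h(s)+N,
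\]
in which $s(x_n)$ runs through that interval. Here $\abs{f}=e^{-s}$, $J_f\ge0$, and $\abs{Df}\le Ce^{-s}(h(s)+N)$. Where $h(s)\le N$, we have $N\le s'\le2N$, and hence $\abs{Df}^n\le2^nK_0J_f$. Where $h(s)>N$, we have $\abs{Df}\le C\omega(\abs{f})$. By \eqref{eq:time}, these layers have finite total height.

At each jump $u_j$, we insert a layer in which $\abs{f}=e^{-u_j}$, and in which $f/\abs{f}$ is deformed from $\zeta(N_-x')$ to $p_*$ and then to $\zeta(N_+x')$. For this, we use Lemma \ref{lem:homotopy} twice, with
\[
	\ell_\pm=\lceil h(u_j)/N_\pm\rceil.
\]
Since $N_\pm\ell_\pm\le2h(u_j)$, we have $\abs{Df}\le C\omega(\abs{f})$ in this layer, and $J_f=0$ there. Since $1/\ell_\pm\le2\delta_j$, its height is at most $2(2\delta_j)^d+6/N_-$. The numbers $N_-$ at different jumps are distinct powers of $2$. So these layers also have finite total height.

The layers thus fill a column $(0,1)^d\times(0,b)$ with $b<\infty$. On it, $f$ is Lipschitz and non-zero, and $f\to0$ uniformly as $x_n\to b$. Setting $f=0$ for $x_n\ge b$, we obtain a non-constant Lipschitz map that vanishes on an open set and satisfies
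\[
	\abs{Df}^n\le2^nK_0J_f+C(n)\,\omega(\abs{f})^n.
\]
Hence (iii) fails.
\end{proof}

\begin{ex}\label{ex:dimension}
Let $\alpha>0$, and let $u_j=2^jj^{-\alpha}$ for large $j$. Set $h(s)=2^je^{s-u_j}$ on $[u_j-j\log2,u_j]$, let $h$ decrease affinely from $2^j$ to $1$ on $[u_j,u_j+1]$, and let $h=1$ elsewhere on $\R$. Then $\omega(t)=t\,h(\log(1/t))$, with $\omega(0)=0$, is a non-decreasing modulus. It satisfies Osgood's condition for every $\alpha$.

The second case in the proof of Lemma \ref{lem:gamma} applies, with these $u_j$. We have $h\ge1$, and $h=1$ on at least half of $I_j$, so \eqref{eq:delta} shows that $\delta_j$ is comparable to $j^{-\alpha/n}$. If $\alpha>n/(n-1)$, then $\sum_j\delta_j^{n-1}<\infty$ and \eqref{eq:stable} fails. Otherwise, the conclusion of Lemma \ref{lem:gamma} holds. It implies \eqref{eq:osgood}, and nothing more was used to prove (ii). Therefore the conditions of Theorem \ref{thm:stable} hold for this $\omega$ exactly when
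\[
	\alpha\le\frac{n}{n-1}.
\]
\end{ex}

\subsection{Concave moduli}

The next construction adapts the rank one examples of \cite{KO-single}.

\begin{proof}[Proof of Theorem \ref{thm:lorentz}\,\textup{(b)}]
If \eqref{eq:osgood} fails, there is a solution of $\phi'=\omega(\phi)$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi>0$ on $(0,\infty)$. The map $f(x)=\phi(s(1)x_1^+)e_1$ has $J_f=0$ and $\abs{Df}\le\sigma\omega(\abs{f})$, and it vanishes exactly where $x_1 \le 0$.

Suppose then that \eqref{eq:osgood} holds and that $\sigma\notin L^{n,1}(\Omega)$. The latter means that $\int_0^1s=\infty$. Let $\tilde s(r)=\min(s(r),1/r)$. Then $\int_0^1\tilde s=\infty$ too: either $\tilde s=s$ near $0$, or there are arbitrarily small $r$ with $s(r)\ge1/r$, and for these $\int_{r/2}^r\tilde s\ge1/2$. Put
\[
	S(r)=1+\int_r^1\tilde s, \qquad v(x)=\log S(\abs{x}).
\]
Then $\abs{\nabla v}\le\sigma$, $v(x)\to\infty$ as $x\to0$, and
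\[
	\int_\Omega\abs{\nabla v}^n\le C\int_0^1\frac{\tilde s}{S^n}<\infty.
\]
Let $\rho\colon[0,\infty)\to(0,1]$ be the inverse of $t\mapsto\int_t^1\dd r/\omega(r)$, so that $\rho'=-\omega(\rho)$. The map $f=\rho(v)e_1$, with $f(0)=0$, is continuous, non-constant, and in $W^{1,n}(\Omega,\R^n)$. It satisfies $J_f=0$ and $\abs{Df}\le\sigma\omega(\abs{f})$. Its image lies in a line, so it does not have the Reshetnyak property at $0$.
\end{proof}

Finally, we show that Theorem \ref{thm:lorentz} cannot be reduced to the case $\omega(t)=t$ by a change of $K$ and $\Sigma$.

\begin{ex}\label{ex:new}
Let $r_j=2^{-j^2}$ for $j\ge2$. Define a continuous function $\rho$ which equals $r_j$ on $[r_j,2r_j]$, is affine on $[2r_j,4r_j]$, and satisfies $\rho(r)=r$ elsewhere. Let $f(x)=\rho(\abs{x})x/\abs{x}$ and $A_j=\{r_j<\abs{x}<2r_j\}$. Outside the annuli $A_j$, we have $\abs{Df}^n\le3^nJ_f$. On $A_j$, we have $J_f=0$ and $\abs{Df}=\abs{f}/\abs{x}$. Hence \eqref{eq:main} holds with
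\[
	K=3^n, \qquad \omega(t)=t\log(e+1/t), \qquad \sigma=\sum_j\frac{2}{j^2r_j}\one_{A_j}\in L^{n,1}(\R^n),
\]
and this $\omega$ is concave and satisfies \eqref{eq:osgood}. On the other hand, \eqref{eq:linear} with $y_0=0$ forces $\Sigma\ge\abs{x}^{-n}$ on every $A_j$, whatever $K$ is. Such a $\Sigma$ is not integrable near the origin.
\end{ex}

\end{document}
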